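\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mA}{\mathbf A}
\newcommand{\mE}{\mathbf E}
\newcommand{\Aeff}{A^{\rm eff}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Csol}{C^\infty_{0,{\rm sol}}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G(\Omega)}
\newcommand{\cB}{\mathcal B}

\title{Homogenization of random Navier--Stokes-type systems with variable
growth: the sharp gap condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
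We consider the unsteady flow of an electrorheological fluid whose growth
exponent is a measurable, stationary and ergodic random field with values in
$[\alpha,\beta]$. We prove existence of weak solutions and homogenization when
$\alpha>2d/(d+2)$ and $1/\alpha-1/\beta\le1/(d-1)$. In the plane this covers all
$1<\alpha\le\beta<\infty$. A periodic two-phase example shows that the second
condition is optimal for every $\alpha$ admitted by the earlier theory.
\end{abstract}

\section{Introduction}

An electrorheological fluid responds to an electric field by changing its
viscosity law, so that even the order of growth of the stress varies from point
to point \cite{Ruz}. When the field has a statistically homogeneous structure of
small size $\eps$, the flow is governed by
\begin{equation}\label{ns}
\left\{\begin{array}{l}
\partial_tu^\eps-\dv A(x/\eps,Du^\eps)+\dv(u^\eps\otimes u^\eps)+\nabla\pi=0
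\quad\text{in }G\times(0,T),\\[2mm]
\dv u^\eps=0,\qquad u^\eps|_{\partial G}=0,\qquad u^\eps|_{t=0}=u_0 .
\end{array}\right.
\end{equation}
Here $G\subset\R^d$, and $Du$ is the symmetric gradient. The stress $A(y,\xi)$ is
stationary and ergodic in $y$, monotone in $\xi$, and grows like
$|\xi|^{p(y)-1}$, with a measurable exponent $\alpha\le p\le\beta$.

Our aim is to find the values of $\alpha$ and $\beta$ for which the limit
$\eps\to0$ is described by the usual cell problem. Piatnitski and Zhikov
\cite{PZ}, extending the periodic result of \cite{Zh11}, proved that it is when
\begin{equation}\label{old}
\alpha\ge\alpha_0(d)=\max\Big\{\frac{d+\sqrt{3d^2+4d}}{d+2},\frac{3d}{d+2}\Big\},
\qquad \frac1\alpha-\frac1\beta<\frac1d .
\end{equation}
We prove the same conclusion, and the existence of solutions, when
\begin{equation}\label{new}
\alpha>\frac{2d}{d+2},\qquad \frac1\alpha-\frac1\beta\le\frac1{d-1}.
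\end{equation}
For $d=2$ this is no restriction at all. For $d=3$ it means $\alpha>6/5$, with
$\beta\le2\alpha/(2-\alpha)$ if $\alpha<2$ and with arbitrary $\beta$ otherwise.
We also show that the second condition in \eqref{new} is optimal: if it is
violated and $\alpha\ge\alpha_0(d)$, the conclusion fails for a periodic medium.

Whether homogenization persists for $2d/(d+2)<\alpha<\alpha_0(d)$ was asked by
Bul\'\i\v cek, Kalousek and Kaplick\'y \cite{BKK}, who treated the steady periodic
problem with growth of constant order. For measurable exponents, solutions of
\eqref{ns} were constructed by Zhikov \cite{Zh09} when $\alpha\ge\alpha_0(d)$.
The threshold $2d/(d+2)$ was reached in \cite{DRW} for a constant exponent. The
number $d-1$ in \eqref{new} comes from the Sobolev embedding on well-chosen
spheres. We take this device from the div-curl lemma of Briane and
Casado-D\'\i az \cite{BC}; see also \cite{BS}, and \cite{RS} for its use in the
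stochastic homogenization of convex functionals. It is known that thin stiff
fibres and trusses can produce nonlocal or higher-order limits when the contrast
grows as $\eps\to0$ \cite{ASI,CS}. Our example uses a truss in a fixed cell.

The main tool is a parabolic div-curl lemma for oscillating exponents that
tolerates perturbations which are only compact in $L^1$. For a steady prototype
with constant exponent see \cite{CDM}. The proof is by Lipschitz truncation
\cite{AF,KL,DRW}, with two changes, since no maximal inequality in
$L^{p(\cdot)}$ is available. On each Whitney cylinder we replace the velocity by
a Lipschitz field adapted to the medium, and we take the cylinders very short in
time. The treatment of the pressure follows Wolf \cite{Wolf}, and the use of the
biting lemma follows \cite{BKK}.

\section{Problem setup}

Let $d\ge2$, let $G$ be a bounded Lipschitz domain, and let $Q_T=G\times(0,T)$.
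Let $\tau_y$, $y\in\R^d$, be a measurable, measure preserving and ergodic group
action on a standard probability space $(\Omega,\mathcal F,\mathbf P)$. For a
function $h$ on $\Omega$ we write $h_\eps(x)=h(\tau_{x/\eps}\omega)$. By the
ergodic theorem \cite{JKO}, if $h\in L^1(\Omega)$, then almost surely (a.s.)
$h_\eps\wto\mE h$ weakly in $L^1_{\rm loc}(\R^d)$; in particular $h_\eps$ is
locally equi-integrable as $\eps\to0$. We apply this to countably many functions
only, so all exceptional sets depend on the medium alone.

Let $\mathbf M$ be the space of symmetric $d\times d$ matrices, and let
$A(y,\xi)=\mA(\tau_y\omega,\xi)$. The hypotheses are those of \cite{PZ}. For a
random variable $p$ with $1<\alpha\le p\le\beta<\infty$, with $p'=p/(p-1)$, and
for some $c_0,c_1>0$:
\begin{itemize}
\item[\bf h1.] $\mA:\Omega\times\mathbf M\to\mathbf M$ is a Carath\'eodory function;
\item[\bf h2.] $(\mA(\omega,\xi_1)-\mA(\omega,\xi_2))\cdot(\xi_1-\xi_2)>0$ for $\xi_1\ne\xi_2$;
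\item[\bf h3.] $\mA(\omega,\xi)\cdot\xi\ge c_0|\xi|^{p(\omega)}-c_0^{-1}$;
\item[\bf h4.] $|\mA(\omega,\xi)|^{p'(\omega)}\le c_1|\xi|^{p(\omega)}+c_1$.
\end{itemize}
We often use Young's inequality $ab\le\kappa a^p+C_\kappa b^{p'}$, whose constant
is uniform in $p\in[\alpha,\beta]$. It shows that $S_j\cdot F_j$ is
equi-integrable if one of the sequences $|F_j|^{p_j}$, $|S_j|^{p_j'}$ is
equi-integrable and the other is bounded in $L^1$.

\subsection{Functional spaces}

Let $\Csol(G)$ be the space of smooth, compactly supported solenoidal fields, and
let $H$ be its closure in $L^2$. Let $X^\eps$ be the closure of
$C^\infty([0,T];\Csol(G))$ in the Luxemburg norm $\|Du\|_{L^{p_\eps}(Q_T)}$. A
\emph{weak solution} of \eqref{ns} is a field $u\in X^\eps\cap L^\infty(0,T;H)$,
weakly continuous in time, with $u(0)=u_0$ and the following properties.
\begin{itemize}
\item[(i)] For all $\varphi\in\Csol(G)$ and all $t'<t''$,
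\[
\int_G(u(t'')-u(t'))\cdot\varphi+\int_{t'}^{t''}\!\!\int_G
\big[A(x/\eps,Du)-u\otimes u\big]\cdot D\varphi=0 .
\]
\item[(ii)] For almost all $t'<t''$, and for $t'=0$ and almost all $t''$,
\[
\tfrac12\|u(t'')\|_{L^2}^2-\tfrac12\|u(t')\|_{L^2}^2
+\int_{t'}^{t''}\!\!\int_GA(x/\eps,Du)\cdot Du\le0 .
\]
\end{itemize}
This is the notion used in \cite{PZ}, where the case $t'=0$ enters through the
a priori estimate. For $\alpha\ge\alpha_0(d)$ and any $\beta$, weak solutions
exist by \cite{Zh09}. The next statement, proved in Section \ref{s:cc}, supplies
them in the rest of the range \eqref{new}.

\begin{thm}\label{t:ex}
Assume {\bf h1}--{\bf h4} and \eqref{new}. Then a.s.\ problem \eqref{ns} has a
weak solution for every $\eps>0$ and every $u_0\in H$.
\end{thm}

Let $\mathcal D$ be the set of fields $\varphi:\Omega\to\R^d$ whose realizations
$y\mapsto\varphi(\tau_y\omega)$ are solenoidal and smooth, with $\varphi$ and each
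of its derivatives uniformly bounded. Let $\cG$ be the closure of
$\{D\varphi:\varphi\in\mathcal D\}$ in $L^{p(\cdot)}(\Omega;\mathbf M)$. In
\cite{PZ} the derivatives of $\varphi$ are only required to lie in $L^2(\Omega)$.
The Gagliardo--Nirenberg inequality and mollification show that the closure is
the same.

\section{Homogenization}\label{s:hom}

We first collect the compactness properties, in a form that serves for both
existence and homogenization. Let $\eps_j\to0$, or let $\eps_j=\eps$ be constant.
We call a sequence $u^j\in X^{\eps_j}\cap L^\infty(0,T;H)$ with $u^j(0)=u_0$
\emph{admissible} if
\begin{equation}\label{apriori}
\sup_t\|u^j(t)\|_{L^2}^2+\int_{Q_T}|Du^j|^{p_{\eps_j}}\le C,
\end{equation}
and if (i) holds with the stress $A^j=A(x/\eps_j,Du^j)$ replaced by
$A^j+\varrho^j$, where $\varrho^j\to0$ in $L^s(Q_T)$ for some $s>1$. By (ii) and
{\bf h3}, weak solutions form admissible sequences.

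\begin{lemma}\label{l:comp}
Let $\alpha>2d/(d+2)$. Along a subsequence, an admissible sequence satisfies
$u^j(t)\wto u(t)$ in $H$ for all $t$, $u^j(t)\to u(t)$ in $H$ for almost all $t$,
and
\[
u^j\to u\ \text{in }L^2(Q_T),\qquad \nabla u^j\wto\nabla u\ \text{in }L^\alpha(Q_T),
\qquad A^j\wto z^0\ \text{in }L^{\beta'}(Q_T).
\]
The limit satisfies {\rm(i)} with the stress $z^0$. Moreover,
\begin{equation}\label{local}
\partial_t(u^j+b^j)=\dv(A^j-\pi^j\Id+g^j)\quad\text{in }Q_T,
\end{equation}
where $\pi^j$ is bounded in $L^{\beta'}(Q_T)$ and $g^j$ converges in $L^1(Q_T)$.
The fields $b^j(t)$ are solenoidal and, for every $k$, they are bounded in
$C^k_{\rm loc}(G)$ uniformly in $j$ and $t$, and converge there for each $t$.
\end{lemma}

\begin{proof}
Korn's inequality and interpolation bound $u^j$ in $L^\alpha(0,T;W_0^{1,\alpha})$
and in $L^{\alpha(d+2)/d}(Q_T)$, and $\alpha(d+2)/d>2$. By (i) the functions
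$t\mapsto\int u^j\cdot\varphi$ are equicontinuous. The Aubin--Lions argument gives
the stated convergences, and also $u^j\otimes u^j\to u\otimes u$ in $L^s(Q_T)$ for
some $s>1$.

The operator $\mathcal RS=\Delta^{-1}\dv\dv(\mathbf 1_GS)$ is bounded on every
$L^r$, $1<r<\infty$. Put $\pi^j=\mathcal RA^j$ and
$g^j=\varrho^j-u^j\otimes u^j-\mathcal R(\varrho^j-u^j\otimes u^j)\Id$. Define
\[
b^j(t)=u_0-u^j(t)+\dv\int_0^t(A^j-\pi^j\Id+g^j).
\]
This distribution is solenoidal in $G$ and, by (i), annihilates $\Csol(G)$. Hence
it is harmonic. It is also bounded in $W^{-1,s}(G)$ for some $s>1$, and converges
weakly there for each $t$. Interior estimates finish the proof.
\end{proof}

To identify $z^0$ one uses the cell problem: for $\xi\in\mathbf M$, find
$v_\xi\in\cG$ such that
\begin{equation}\label{cell}
\mE\big[\mA(\cdot,\xi+v_\xi)\cdot\theta\big]=0\quad\text{for all }\theta\in\cG .
\end{equation}
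We set
\[
F_\xi=\xi+v_\xi,\qquad\sigma_\xi=\mA(\cdot,F_\xi),\qquad\Aeff(\xi)=\mE\sigma_\xi,
\qquad f(\xi)=\min_{\theta\in\cG}\mE\frac{|\xi+\theta|^p}{p}.
\]
Under {\bf h1}--{\bf h4} alone, \eqref{cell} has a unique solution, and $\Aeff$ is
continuous and strictly monotone \cite[Section 3]{PZ}. The function $f$ is finite
and convex. We have
$\Aeff(\xi)\cdot\xi=\mE[\sigma_\xi\cdot F_\xi]=\mE[\sigma_\xi\cdot(\xi+\theta)]$
for all $\theta\in\cG$. Hence {\bf h3}, {\bf h4} and Young's inequality give
\begin{equation}\label{equiv}
c(1+f(\xi))\le c\,\mE\big(1+|F_\xi|^p+|\sigma_\xi|^{p'}\big)
\le\Aeff(\xi)\cdot\xi+C\le C'(1+f(\xi)).
\end{equation}
For each rational $\xi$ we fix a sequence $\varphi_{\xi,k}\in\mathcal D$ with
$D\varphi_{\xi,k}\to v_\xi$ in $L^{p(\cdot)}(\Omega)$.

The homogenized problem is
\begin{equation}\label{eff}
\left\{\begin{array}{l}
\partial_tu-\dv\Aeff(Du)+\dv(u\otimes u)+\nabla\pi=0\quad\text{in }Q_T,\\[2mm]
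\dv u=0,\qquad u|_{\partial G}=0,\qquad u|_{t=0}=u_0 .
\end{array}\right.
\end{equation}
Its weak solutions are defined by (i) and (ii) with $\Aeff$ in place of $A$. The
condition $u\in X^\eps$ is replaced by $u\in L^1(0,T;W_0^{1,1})$ and
$f(Du)\in L^1(Q_T)$. We can now state the main results.

\begin{thm}\label{t:main}
Assume {\bf h1}--{\bf h4} and \eqref{new}. Then a.s.\ the following holds. For
every $u_0\in H$ and every $\eps_j\to0$, any sequence of weak solutions
$u^{\eps_j}$ of \eqref{ns} is relatively compact in $L^2(Q_T)$, and each of its
limit points is a weak solution of \eqref{eff}.
\end{thm}

\begin{thm}\label{t:sharp}
Let $\alpha\ge\alpha_0(d)$ and $1/\alpha-1/\beta>1/(d-1)$. Then there are a
periodic exponent $p$ with values in $\{\alpha,\beta\}$ and a field
$u_0\in\Csol(G)$ with the following property. If $\tau_y$ is the shift on the
torus and $\mA(\omega,\xi)=|\xi|^{p(\omega)-2}\xi$, then for every $\omega$ no
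limit point of weak solutions $u^\eps$, as $\eps\to0$, is a weak solution of
\eqref{eff}.
\end{thm}

\begin{remark}
Thus, for $\alpha\ge\alpha_0(d)$, homogenization to \eqref{eff} holds for all media
if and only if $1/\alpha-1/\beta\le1/(d-1)$. For $d\ge3$ and $\alpha<\alpha_0(d)$ we
prove only that this condition is sufficient. The condition $\alpha>2d/(d+2)$ is
the one under which \eqref{apriori} makes the convective term compact.
\end{remark}

\section{Lipschitz truncation and compensated compactness}\label{s:cc}

Throughout this section \eqref{new} is assumed.

\subsection{Steady fields}

The second condition in \eqref{new} is used only through the following lemma.

\begin{lemma}\label{l:cut}
Let $0<s<s'$, and let $w\in W^{1,\alpha}(B_{s'})$ be vector valued. There is a
Lipschitz function $\chi$ with $\mathbf 1_{B_s}\le\chi\le\mathbf 1_{B_{s'}}$ and
$|\nabla\chi|\le2/(s'-s)$ such that
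\[
\big\||\nabla\chi|\,|w|\big\|_{L^\beta}\le C(s,s')\|w\|_{W^{1,\alpha}(B_{s'})}.
\]
\end{lemma}

\begin{proof}
For at least half of the radii $r\in(s,s')$ we have
$\|w\|^\alpha_{W^{1,\alpha}(\partial B_r)}\le\frac2{s'-s}\|w\|^\alpha_{W^{1,\alpha}(B_{s'})}$.
Take $\chi$ radial, with $-\partial_r\chi$ equal to the normalized indicator of
these radii. By \eqref{new}, $W^{1,\alpha}(\partial B_r)\subset L^\beta(\partial B_r)$.
\end{proof}

\begin{lemma}\label{l:steady}
A.s.\ the following holds for every rational $\xi$, every ball $B$ and every
$\eps_n\to0$. Let $v_n\in C^1(\overline B)$ be solenoidal, let $v_n\wto v$ in
$W^{1,\alpha}(B)$, and let $\int_B|Dv_n|^{p_{\eps_n}}\le C$. Then
$(\sigma_\xi)_{\eps_n}\cdot Dv_n\wto\Aeff(\xi)\cdot Dv$ in $L^1(B)$.
\end{lemma}

\begin{proof}
Write $\sigma^n=(\sigma_\xi)_{\eps_n}$. For $\psi\in\Csol(\R^d)$ and
$h\in L^\infty(\Omega)$, the field $\varphi=\int\psi(y)h(\tau_{-y}\omega)\,dy$ lies
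in $\mathcal D$. Taking $\theta=D\varphi$ in \eqref{cell}, we see that a.s.\
$\int\sigma^n\cdot D\psi=0$ for all such $\psi$. Hence
$\Sigma^n=\sigma^n-\pi^n\Id$ is divergence free on $B$, where $\pi^n$ is the sum of
$\Delta^{-1}\dv\dv(\mathbf 1_{2B}\sigma^n)$ and of a harmonic function bounded on
$B$ uniformly in $n$. The sequence $|\sigma^n|^{p'_{\eps_n}}$ is equi-integrable.
So $\sigma^n$ is the sum of a bounded part and a part that is uniformly small in
$L^{\beta'}$. By the Calder\'on--Zygmund theorem, $|\Sigma^n|^{\beta'}$ is
equi-integrable on $B$.

The products $\sigma^n\cdot Dv_n$ are equi-integrable; let $\gamma$ be a weak limit.
Fix concentric balls $B_s\subset B_{s'}\Subset B$. Let $\tilde v_n$ be
mollifications of $v$, with radii tending to zero so slowly that
$\sigma^n\cdot D\tilde v_n\to\Aeff(\xi)\cdot Dv$ in the dual of the Lipschitz
functions on $B_{s'}$. The fields $w_n=v_n-\tilde v_n$ are solenoidal, bounded in
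$W^{1,\alpha}$, and tend to zero in $L^1$. Let $\chi_n$ be given by Lemma
\ref{l:cut} for $w_n$. Then, for every $M$,
\[
\Big|\int\chi_n\sigma^n\cdot Dw_n\Big|=\Big|\int\Sigma^n\cdot(w_n\otimes\nabla\chi_n)\Big|
\le CM\|w_n\|_{L^1}+C\|\Sigma^n\mathbf 1_{|\Sigma^n|>M}\|_{L^{\beta'}} .
\]
So the left side tends to zero. A uniform limit $\chi$ of the $\chi_n$ therefore
satisfies $\int\chi\,(\gamma-\Aeff(\xi)\cdot Dv)=0$. Letting $s'\downarrow s$, we
find that $\gamma-\Aeff(\xi)\cdot Dv$ has zero integral over every ball $B_s$.
\end{proof}

We next measure how well fields of bounded energy can be approximated by Lipschitz
fields of comparable energy, on all scales at once. For a measurable
$p:\R^d\to[\alpha,\beta]$ and positive integers $N,\lambda$, put
\[
\Delta_{N,\lambda}(p;x)=\sup_{r>0}\ \sup_v\ \inf_w\ \frac1r
\Big(\fint_{B_r(x)}|v-w|^2\Big)^{1/2}.
\]
Here $v$ runs over the solenoidal fields in $C^1(\overline{B_{2r}(x)})$, and $w$ over
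all fields in $C^1(\overline{B_r(x)})$, subject to
\[
\fint_{B_{2r}(x)}(|Dv|^p+|\nabla v|^\alpha)<\lambda,\qquad\max|\nabla w|<N,\qquad
\fint_{B_r(x)}(|Dw|^p+|\dv w|^\beta)<C_*\lambda .
\]
The constant $C_*$ is fixed in the next lemma. The quantity $\Delta_{N,\lambda}$ is
nonincreasing in $N$. It is at most $C\lambda^{1/\alpha}$, as one sees by taking $w$
constant and using the Sobolev--Poincar\'e inequality. It is also scale invariant:
$\Delta_{N,\lambda}(p(x_0+\rho\,\cdot);y)=\Delta_{N,\lambda}(p;x_0+\rho y)$. Thus
$\Delta_{N,\lambda}(p_\eps;x)=\Delta_{N,\lambda}(\tau_{x/\eps}\omega)$, where
$\Delta_{N,\lambda}(\omega)=\Delta_{N,\lambda}(p(\tau_\cdot\omega);0)$.

The constraints are open, so after rescaling to the unit ball $v$ and $w$ can be
restricted to fixed countable sets. The projection theorem then shows that
$\Delta_{N,\lambda}$ is measurable with respect to the completed measure.

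\begin{lemma}\label{l:tame}
There is $C_*=C_*(d,\alpha,\beta,c_0,c_1)$ such that a.s.\
$\Delta_{N,\lambda}(\omega)\to0$ as $N\to\infty$, for every $\lambda$.
\end{lemma}

\begin{proof}
Suppose not. After rescaling, we obtain $\delta>0$, radii $r_n$, exponents
$p_n(y)=p(\tau_{r_ny}\omega)$, and solenoidal fields $v_n$ on $B_2$ with zero mean
and $\fint_{B_2}(|Dv_n|^{p_n}+|\nabla v_n|^\alpha)<\lambda$. The distance in
$L^2(B_1)$ from $v_n$ to every competitor $w$ with $N=n$ exceeds $\delta$.

Since $\alpha>2d/(d+2)$, we may assume that $v_n\to v$ in $L^2(B_2)$ and weakly in
$W^{1,\alpha}(B_2)$. We may also assume that $r_n\to r\in[0,\infty]$. For a
contradiction it suffices to find $w_n$, bounded in $C^1(\overline{B_1})$, such that
\[
\limsup_n\|w_n-v\|_{L^2(B_1)}<\delta,\qquad
\limsup_n\int_{B_1}(|Dw_n|^{p_n}+|\dv w_n|^\beta)\le C\lambda ,
\]
with a structural constant $C$.

If $0<r<\infty$, take $w_n(y)=(r_m/r_n)v_m(r_ny/r_m)$ with $m$ large and fixed.

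Let $r=0$. A.s.\ the origin is a Lebesgue point of $p(\tau_\cdot\omega)$, so
$p_n\to p_0=p(\omega)$ in measure. For small $\eta>0$, the fields
$\mathbf 1_{\{p_n>p_0-\eta\}}Dv_n$ converge weakly in $L^1$ to $Dv$. Hence
$\int|Dv|^{p_0-\eta}\le C\lambda$, and so $\int|Dv|^{p_0}\le C\lambda$. Take for
$w_n$ a fixed mollification of $v$.

Let $r=\infty$, and put $\eps_n=1/r_n$. Along a subsequence, $|Dv_n|^{p_n}$
converges weakly-$*$ to a measure; let $m$ be the density of its absolutely
continuous part. For rational $\xi$, pass to the limit in
\[
(\sigma_\xi)_{\eps_n}\cdot Dv_n\le\kappa\,(|\sigma_\xi|^{p'})_{\eps_n}+C_\kappa|Dv_n|^{p_n}.
\]
With $\kappa$ small, Lemma \ref{l:steady} and \eqref{equiv} give
$\Aeff(\xi)\cdot Dv\le\frac12\Aeff(\xi)\cdot\xi+C(1+m)$ almost everywhere. Letting
$\xi\to Dv(y)$ and using \eqref{equiv} again, we get $\int_{B_2}f(Dv)\le C\lambda$.

Let $\tilde v$ be a mollification of $v$ close to $v$ in $L^2$. By convexity,
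$\int_{B_{3/2}}f(D\tilde v)\le C\lambda$. Cover $B_1$ by small nonoverlapping cubes
$K_a\subset B_{3/2}$, and choose rational $\xi_a$ with $|D\tilde v-\xi_a|\le1$ on
$K_a$ and $\sum|K_a|f(\xi_a)\le C\lambda$. By \eqref{equiv} we can choose
$\varphi_a$ among the $\varphi_{\xi_a,k}$ with
$\mE|\xi_a+D\varphi_a|^p\le C(1+f(\xi_a))$. Put
\[
w_n=\tilde v+\eps_n\sum_a\chi_a\,(\varphi_a)_{\eps_n},
\]
where $\chi_a\in C_0^\infty(K_a;[0,1])$ equals $1$ outside a subset of $K_a$ of
sufficiently small measure. Then $w_n$ is bounded in $C^1$, $w_n\to\tilde v$
uniformly, and $\dv w_n=O(\eps_n)$. The ergodic theorem gives the energy bound.
\end{proof}

\subsection{A parabolic div-curl lemma}

\begin{prop}\label{p:dc}
Let $Q=B\times I$, where $B$ is a ball and $I$ is a bounded interval. Let
$p_j:\R^d\to[\alpha,\beta]$ be measurable. Assume the following.
\begin{itemize}
\item[\rm(a)] $\lim_{N\to\infty}\limsup_j\int_B\Delta_{N,\lambda}(p_j;x)\,dx=0$ for
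every $\lambda$.
\item[\rm(b)] $v_j\to v$ in $L^1(Q)$ and $\int_Q(|Dv_j|^{p_j}+|\nabla v_j|^\alpha)\le C$.
Each $v_j$ is a limit of smooth solenoidal fields in the norm
$\|w\|_{L^\alpha(I;W^{1,\alpha}(B))}+\|Dw\|_{L^{p_j}(Q)}$.
\item[\rm(c)] $\partial_tv_j=\dv\Sigma_j$ with $\Sigma_j=S_j-\pi_j\Id+g_j$. Here
$g_j$ converges in $L^1(Q)$, the $S_j$ are symmetric, $S_j\wto S$ in $L^1(Q)$, and
$|S_j|^{p_j'}+|\pi_j|^{\beta'}$ is equi-integrable.
\end{itemize}
Then $S_j\cdot Dv_j\wto S\cdot Dv$ in $L^1(Q)$.
\end{prop}

\begin{proof}
\emph{Step 1. Reduction.} The products are equi-integrable. Along a subsequence,
$S_j\cdot Dv_j\wto\gamma$, $\Sigma_j\wto\Sigma$ and $g_j\to g$ in $L^1$. We may also
assume that each $\Delta_{N,\lambda}(p_j;\cdot)$ has a weak-$*$ limit
$\Delta^*_{N,\lambda}$. By (a), $\Delta^*_{N,\lambda}\to0$ a.e.\ as $N\to\infty$.
Choose an increasing superlinear function $\Theta$ such that
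\[
|Dv_j|^{p_j}+|\nabla v_j|^\alpha+|\Sigma_j|+\Theta(|S_j|^{p_j'}+|\pi_j|^{\beta'})
\]
is bounded in $L^1$, and let $\mu$ be the weak-$*$ limit of these functions.

Almost every $z_0=(x_0,t_0)$ is a Lebesgue point, with respect to parabolic
cylinders, of $\mu,\gamma,S,\Sigma,g,\nabla v$ and all $\Delta^*_{N,\lambda}$, and
satisfies $\Delta^*_{N,\lambda}(x_0)\to0$. At such a point substitute
$(x,t)=(x_0+\rho y,t_0+\rho^2s)$. Replace $g_j$ by $g_j-g(z_0)$, and $v_j$ by
$\rho^{-1}(v_j-c_\rho)-\nabla v(z_0)y$, where $c_\rho$ is the mean of $v$ over the
cylinder of size $\rho$. Let $j\to\infty$, then $\rho\to0$, and take a diagonal
sequence.

On a neighbourhood of the closure of $Q^*=B_2\times(-2,2)$, the new sequences satisfy
(a)--(c), and $S_j\cdot Dv_j$ tends weakly to the constant $(\gamma-S\cdot Dv)(z_0)$.
Moreover,
\begin{equation}\label{reduced}
v_j\to0,\quad g_j\to0\quad\text{in }L^1(Q^*),\qquad
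\limsup_j\int_Ke_j\le C|K|\quad\text{for compact }K,
\end{equation}
where $e_j=\mathbf 1_{Q^*}(|v_j|+|Dv_j|^{p_j}+|\nabla v_j|^\alpha+|\Sigma_j|)$. The
first convergence follows from the parabolic Poincar\'e inequality, applied to
$v-\nabla v(z_0)(x-x_0)$ with flux $\Sigma-\Sigma(z_0)$. So it suffices to prove, for
$\zeta\in C_0^\infty(Q^*)$, that $\int\zeta S_j\cdot Dv_j\to0$.

We may assume that $v_j$ is smooth. Indeed, mollification in time converges in the
norm of (b), because $p_j$ does not depend on $t$. The mollified field is approximated
by smooth solenoidal fields in this norm, with convergence of the time derivatives in
$L^1$. The resulting error in the equation is the divergence of a matrix that is small
in $L^1$ (integrate in $x_1$), and we add it to $g_j$.

\emph{Step 2. The covering.} We drop the index $j$. Fix a large $\lambda$, a number
$\Gamma\ge1$ and an integer $N>\lambda+1$. Constants $C$ do not depend on
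$j,\lambda,\Gamma,N$. Constants $C_\lambda$ may depend on $\lambda$, and constants $L$
on $\lambda$ and $N$. We use the cylinders
\[
Q_r(x,t)=B_r(x)\times(t-r^2/\Gamma,\ t+r^2/\Gamma).
\]
They are the balls of a metric whose covering constants do not depend on $\Gamma$. Let
$\mathcal M$ be the associated centred maximal operator, and let
$\cO=\{\mathcal Me>\lambda\}$. Then $|\cO|\le C/\lambda$.

Take a Whitney covering of $\cO$ by cylinders $Q_i=Q_{r_i}(z_i)=B_i\times I_i$ with
$r_i=\operatorname{dist}(z_i,\cO^c)/100$. The cylinders $Q_{r_i/2}(z_i)$ cover $\cO$,
and the $Q_{50r_i}(z_i)$ have bounded overlap. Write $i\sim l$ if $Q_i$ meets $Q_l$.
Then $r_i/r_l\le101/99$, and each index has boundedly many neighbours. Since
$Q_{101r_i}(z_i)$ meets $\cO^c$,
\begin{equation}\label{whit}
\fint_{Q_{50r_i}(z_i)}e\le C\lambda,\qquad\lambda\sum_i|Q_i|\le C .
\end{equation}

We claim that $\sup_ir_i\to0$ as $j\to\infty$. Fix $r>0$. By \eqref{reduced}, for large
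$j$ the mean of $e$ over every cylinder of radius at least $r$ is at most $C<\lambda$.
The weak type inequality then gives $|\cO\cap Q_r(z)|\le C\lambda^{-1}|Q_r|<|Q_r|$ for
all $z$. So $\cO$ contains no cylinder of radius $r$, which proves the claim. From now
on we work near $\operatorname{supp}\zeta$, where $Q_{50r_i}(z_i)\subset Q^*$ for large
$j$.

\emph{Step 3. The truncation.} Let $\bar v_i=\fint_{I_i}v\,dt$. By Jensen's inequality
and \eqref{whit}, $\fint_{20B_i}(|D\bar v_i|^p+|\nabla\bar v_i|^\alpha)\le C\lambda$.
Fix a suitable integer $\lambda'\le C\lambda$. Apply the definition of
$\Delta_{N,\lambda'}$ to $\bar v_i$ with radius $8r_i$, at a point of $B_i$ where
$\Delta_{N,\lambda'}$ does not exceed its mean over $B_i$. This gives a
time-independent field $v_i$ on $7B_i$ with
\begin{gather}
|\nabla v_i|\le N,\qquad\fint_{7B_i}(|Dv_i|^p+|\dv v_i|^\beta)\le C\lambda,\label{vi}\\
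\delta_i:=\frac1{r_i}\Big(\fint_{7B_i}|v_i-\bar v_i|^2\Big)^{1/2}
\le C\fint_{B_i}\Delta_{N,\lambda'}+\frac1N\le C_\lambda .\notag
\end{gather}
If $|\nabla\bar v_i|\le N$ on $7B_i$, we take $v_i=\bar v_i$. Korn's inequality gives
$\fint_{7B_i}|\nabla v_i|^\alpha\le C_\lambda$. Also
\begin{equation}\label{delta}
\sum_i\delta_i|Q_i|\le\delta:=C\int_{B_2}\Delta_{N,\lambda'}+\frac CN,\qquad
\lim_{N\to\infty}\limsup_j\delta=0 .
\end{equation}

Let $i\sim l\sim m$, so that $B_m\subset7B_i\cap7B_l$. By the equation and
\eqref{whit}, $\bar v_i-\bar v_l=\dv\widehat\Sigma$ on $2B_m$, where
$\fint_{2B_m}|\widehat\Sigma|\le C\lambda r_m^2/\Gamma$. Moreover,
$\fint_{2B_m}|\nabla(\bar v_i-\bar v_l)|\le C\lambda$. Comparing $\bar v_i-\bar v_l$
with its mollification at scale $r_m\Gamma^{-1/2}$, we get
$\fint_{B_m}|\bar v_i-\bar v_l|\le C\lambda r_m\Gamma^{-1/2}$. Hence
\[
\frac1{r_m}\fint_{B_m}|v_i-v_l|\le C\lambda\Gamma^{-1/2}+C(\delta_i+\delta_l)\le C_\lambda .
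\]
So the fields $(v_i-v_l)/r_m$, rescaled from $B_m$ to the unit ball, are bounded by
$C_\lambda$ in $W^{1,\alpha}$. Apply Lemma \ref{l:cut} to the vector formed by all of
them. We obtain $\chi_m$ with $\mathbf 1_{\frac12B_m}\le\chi_m\le\mathbf 1_{B_m}$,
$|\nabla\chi_m|\le C/r_m$, and
\[
\fint_{B_m}|\nabla\chi_m|^\beta|v_i-v_l|^\beta\le C_\lambda\qquad(i\sim l\sim m).
\]
On $B_l$ put $a_l=\sum_{i\sim l}|v_i-v_l|$ and $k_l=a_l\sum_{m\sim l}|\nabla\chi_m|$.
The preceding bounds and the embedding $W^{1,\alpha}\subset L^2$ yield
\begin{equation}\label{kl}
\fint_{B_l}\Big(k_l^\beta+\frac{a_l^2}{r_l^2}\Big)\le C_\lambda,\qquad
\fint_{B_l}k_l\le C\lambda\Gamma^{-1/2}+C\sum_{i\sim l}\delta_i,\qquad a_l\le Lr_l .
\end{equation}
It is essential that the first bound depends on neither $\Gamma$ nor $N$.

Let $\theta_m\in C_0^\infty(I_m;[0,1])$ equal $1$ on the time interval of
$Q_{r_m/2}(z_m)$, with $|\theta_m'|\le C/|I_m|$. The functions
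$\psi_i=\chi_i\theta_i/\sum_m\chi_m\theta_m$ form a partition of unity on $\cO$. On
$Q_l$ they satisfy
\begin{equation}\label{psi}
|\partial_t\psi_i|\le\frac C{|I_l|},\qquad
|\nabla\psi_i|+|I_l|\,|\nabla\partial_t\psi_i|\le C\sum_{m\sim l}|\nabla\chi_m| .
\end{equation}
Define $\phi=v$ outside $\cO$ and $\phi=\sum\psi_iv_i$ in $\cO$. On $Q_l$,
\begin{equation}\label{dphi}
\nabla\phi=\sum_{i\sim l}\big(\psi_i\nabla v_i+(v_i-v_l)\otimes\nabla\psi_i\big),\qquad
\partial_t\phi=\sum_{i\sim l}\partial_t\psi_i\,(v_i-v_l).
\end{equation}

Outside $\cO$ we have $|v|+|\nabla v|^\alpha\le\lambda$. Since $v$ is smooth and
$N>\lambda+1$, it follows that $v_i=\bar v_i$ for all but finitely many $i$. For these
indices $|v-v_i|=O(r_i^2)$ on $Q_i$. Thus, for each fixed $j$, the field $\phi-v$ is
Lipschitz in $(x,t)$, and it vanishes with its derivatives almost everywhere outside
$\cO$. By \eqref{whit}, \eqref{vi} and \eqref{kl}, $|\phi|+|\nabla\phi|\le L$. Finally,
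$\int_{Q_i}|v_i|\le\int_{Q_i}|v|+Cr_i\delta_i|Q_i|$, so $\phi\to0$ in $L^1$ as
$j\to\infty$.

\emph{Step 4. Testing.} Test the equation with $\zeta\phi$, and use the identity
$\partial_tv\cdot\phi=\partial_t(v\cdot\phi-\frac12|\phi|^2)-\partial_t\phi\cdot(v-\phi)$.
The terms containing derivatives of $\zeta$ tend to zero, since $\phi\to0$ boundedly in
measure while $v$ and $\Sigma$ are equi-integrable. Outside $\cO$ we have
$|\Sigma\cdot\nabla\phi-S\cdot Dv|\le\lambda|g|$. Hence, as $j\to\infty$,
\begin{equation}\label{test}
\int\zeta S\cdot Dv=\int_\cO\zeta S\cdot Dv-\int_\cO\zeta\Sigma\cdot\nabla\phi
+\int_\cO\zeta\,\partial_t\phi\cdot(v-\phi)+o(1).
\end{equation}
On $Q_l$ put
\[
R_l=\sum_{i\sim l}\big(|S||Dv_i|+|\pi||\dv v_i|\big)+(|S|+|\pi|)k_l+L|g| .
\]
By \eqref{psi} and \eqref{dphi}, $|\Sigma\cdot\nabla\phi|\le CR_l$ on $Q_l$.

With $\Psi_l=\zeta\psi_l\partial_t\phi$, the last integral in \eqref{test} equals
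\[
\sum_l\int_{Q_l}\Psi_l\cdot(v-\bar v_l)+\sum_l\int_{Q_l}\Psi_l\cdot(\bar v_l-v_l).
\]
For $t,t'\in I_l$, \eqref{psi} and \eqref{dphi} give
$|\Sigma(t')\cdot\nabla\Psi_l(t)|\le C|I_l|^{-1}(R_l+Lr_l|\Sigma|)(t')$ on $B_l$. The
equation gives $v(t)-\bar v_l=\fint_{I_l}\int_s^t\dv\Sigma(t')\,dt'\,ds$. Therefore
\[
\Big|\int_{Q_l}\Psi_l\cdot(v-\bar v_l)\Big|\le C\int_{Q_l}(R_l+Lr_l|\Sigma|).
\]
By the Cauchy--Schwarz inequality and \eqref{kl},
\[
\Big|\int_{Q_l}\Psi_l\cdot(\bar v_l-v_l)\Big|
\le\frac C{|I_l|}\int_{Q_l}a_l|\bar v_l-v_l|\le C_\lambda\Gamma\delta_l|Q_l| .
\]

It remains to sum over $l$. The terms with $L|g|$ and $Lr_l|\Sigma|$ contribute $o(1)$.
Let $\varpi(s)$ be the supremum of $\int_Z(|S|^{p'}+|\pi|^{\beta'})$ over all $j$ and all
sets $Z$ with $|Z|\le s$. By Young's inequality, \eqref{whit} and \eqref{vi}, the first
part of $R_l$ contributes at most $C\kappa+C_\kappa\varpi(C/\lambda)$, for any
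$\kappa>0$. The same bound holds for $\int_\cO|S||Dv|$.

For the second part of $R_l$, split $|S|+|\pi|$ at a level $M$. Let $\varpi_1(M)$ be the
supremum over $j$ of the $L^{\beta'}$ norm of the part above $M$. By equi-integrability,
$\varpi(s)\to0$ as $s\to0$, and $\varpi_1(M)\to0$ as $M\to\infty$. By \eqref{whit},
\eqref{delta} and \eqref{kl},
\[
\sum_l\int_{Q_l}(|S|+|\pi|)k_l\le C_\lambda\varpi_1(M)+CM(\Gamma^{-1/2}+\delta).
\]
Altogether,
\begin{multline*}
\limsup_j\Big|\int\zeta S\cdot Dv\Big|\le C\kappa+C_\kappa\varpi(C/\lambda)
+C_\lambda\varpi_1(M)\\+CM\Gamma^{-1/2}+(CM+C_\lambda\Gamma)\limsup_j\delta .
\end{multline*}
Let, in this order, $N\to\infty$, $\Gamma\to\infty$, $M\to\infty$, $\lambda\to\infty$ and
$\kappa\to0$.
\end{proof}

\subsection{Passage to the limit}

\begin{lemma}\label{l:bite}
A.s., every admissible sequence has a subsequence as in Lemma \ref{l:comp} for which
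there are sets $Z_j\subset Q_T$ with $|Z_j|\to0$ and
\[
\mathbf 1_{Q_T\setminus Z_j}A^j\cdot Du^j\wto z^0\cdot Du\quad\text{in }L^1(Q_T).
\]
In particular $z^0\cdot Du\in L^1(Q_T)$, and for all $t'<t''$
\begin{equation}\label{lsc}
\int_{t'}^{t''}\!\!\int_Gz^0\cdot Du\le\liminf_j\int_{t'}^{t''}\!\!\int_GA^j\cdot Du^j .
\end{equation}
\end{lemma}

\begin{proof}
We use the biting lemma in the following form \cite{FL}. A sequence $m_j\ge0$ bounded in
$L^1$ has a subsequence for which $\min\{m_j,M_j\}$ is equi-integrable, with suitable
$M_j\to\infty$. Apply it to $m_j=|A^j|^{p'_{\eps_j}}+|\pi^j|^{\beta'}$, and put
$Z_j=\{m_j>M_j\}$. The fields $\mathbf 1_{Z_j}A^j$ and $\mathbf 1_{Z_j}\pi^j$ tend to zero
in $L^1$, so in \eqref{local} they can be moved into $g^j$.

Let $B\Subset G$ be a ball. Conditions (b) and (c) of Proposition \ref{p:dc} hold on
$B\times(0,T)$ with $v_j=u^j+b^j$ and $S_j=\mathbf 1_{Q_T\setminus Z_j}A^j$. Condition (a)
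follows from Lemma \ref{l:tame} and bounded convergence, by the ergodic theorem if
$\eps_j\to0$ and by Fubini's theorem if $\eps_j$ is constant. The fields $Db^j$ converge
boundedly and pointwise, so their contribution can be subtracted. Since $S_j\cdot Du^j$ is
equi-integrable on all of $Q_T$, the first assertion follows. Inequality \eqref{lsc}
follows because $A^j\cdot Du^j\ge-c_0^{-1}$ on $Z_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ex}]
Fix $\eps$, let $r=\max\{\beta,3\}$, and add $j^{-1}|\xi|^{r-2}\xi$ to $A(x/\eps,\xi)$. The
new stress is monotone and has standard growth of order $r\ge(3d+2)/(d+2)$. By the
Ladyzhenskaya--Lions theory \cite[Chapter 2]{Li}, the corresponding problem has a solution
$u^j\in L^r(0,T;W^{1,r}_0)\cap C([0,T];H)$ satisfying the energy equality. This equality
gives \eqref{apriori} and shows that $\varrho^j=j^{-1}|Du^j|^{r-2}Du^j\to0$ in $L^{r'}$. So
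$u^j$ is admissible. Its limit $u$ lies in $X^\eps$, which is weakly closed.

Multiply the inequality $(A^j-A(x/\eps,\xi))\cdot(Du^j-\xi)\ge0$ by
$\mathbf 1_{Q_T\setminus Z_j}$ and use Lemma \ref{l:bite}. We get
$(z^0-A(x/\eps,\xi))\cdot(Du-\xi)\ge0$ almost everywhere, for all rational $\xi$. Minty's
argument gives $z^0=A(x/\eps,Du)$. Thus (i) holds, and (ii) follows from \eqref{lsc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take a subsequence of $u^j=u^{\eps_j}$ as in Lemma \ref{l:bite}, and fix a rational $\xi$.
We claim that, weakly in $L^1(Q_T)$,
\begin{equation}\label{three}
\begin{gathered}
(\sigma_\xi\cdot F_\xi)_{\eps_j}\wto\Aeff(\xi)\cdot\xi,\qquad
(\sigma_\xi)_{\eps_j}\cdot Du^j\wto\Aeff(\xi)\cdot Du,\\
A^j\cdot(F_\xi)_{\eps_j}\wto z^0\cdot\xi .
\end{gathered}
\end{equation}
All three sequences are equi-integrable, so it is enough to identify their limits as
distributions. The first limit is given by the ergodic theorem.

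For the second, let $\theta\in C_0^\infty(0,T)$. Since $u^j\in X^{\eps_j}$, the field
$\int\theta u^j\,dt$ is a limit of fields in $\Csol(G)$ in the norm
$\|D\cdot\|_{L^{p_{\eps_j}}(G)}$. We apply Lemma \ref{l:steady} to these approximations.

For the third, let $\varphi=\varphi_{\xi,k}$ and $\zeta\in C_0^\infty(Q_T)$. Test
\eqref{local} with $\eps_j\zeta\varphi_{\eps_j}$. Since $\dv\varphi=0$, since $g^j$
converges in $L^1$, and since $(\nabla\varphi)_{\eps_j}\wto0$ weakly-$*$, we get
$\int\zeta A^j\cdot(D\varphi)_{\eps_j}\to0$. Let $k\to\infty$ and use Young's inequality and
the ergodic theorem. This gives $\int\zeta A^j\cdot(v_\xi)_{\eps_j}\to0$, and \eqref{three}
is proved.

By {\bf h2},
\[
\mathbf 1_{Q_T\setminus Z_j}\big(A^j-(\sigma_\xi)_{\eps_j}\big)\cdot
\big(Du^j-(F_\xi)_{\eps_j}\big)\ge0 .
\]
The indicator does not affect the limits in \eqref{three}. Lemma \ref{l:bite} therefore
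gives $(z^0-\Aeff(\xi))\cdot(Du-\xi)\ge0$ almost everywhere, for all rational $\xi$. As
$\Aeff$ is continuous, Minty's argument yields $z^0=\Aeff(Du)$.

Thus $u$ satisfies (i). The energy inequality (ii) follows from \eqref{lsc} and Lemma
\ref{l:comp}. Finally, $f(Du)\in L^1(Q_T)$ by \eqref{equiv}, because
$z^0\cdot Du\in L^1(Q_T)$.
\end{proof}

\section{Examples}

\noindent{\bf Example 1. Random tessellations.}
Let $p(y)$ be constant on the cells of a Poisson--Voronoi tessellation, with independent,
identically distributed values in $[\alpha,\beta]$. Alternatively, let $p$ equal $\beta$ on
the infinite cluster of a Bernoulli percolation and $\alpha$ elsewhere. Both media are taken
from \cite{PZ}. For $A(y,\xi)=|\xi|^{p(y)-2}\xi$, Theorems \ref{t:ex} and \ref{t:main} apply
under \eqref{new}. In particular they apply for all values of $\alpha$ and $\beta$ in the
plane, and for all $2\le\alpha\le\beta$ in three dimensions.

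\bigskip
\noindent{\bf Example 2. A cascade of cables.}
We now prove Theorem \ref{t:sharp}. Its hypothesis forces $d\ge3$. The phase $p=\beta$ will
be a frame made of ever thinner cables, each coupled to the next by levers. No periodic
motion can stretch the frame cheaply. A non-periodic motion can, by making a very thin cable
slide over many periods.

Choose $\alpha_1>\alpha$ and $\gamma$ with
\[
\frac{d-1}\beta<\gamma<\min\Big\{\frac d\beta,\ \frac{d-1}{\alpha_1}-1\Big\}.
\]
This is possible precisely because $1/\alpha-1/\beta>1/(d-1)$. Then fix $q\in(0,\frac12)$ so
small that
\begin{equation}\label{q}
q_1:=4^{\alpha_1}q^{\,d-1-\alpha_1-\gamma\alpha_1}<1,\qquad
q_2:=4^\beta q^{\,d-\gamma\beta}<1 .
\end{equation}
Constants below may depend on $q$. They do not depend on the small parameter $\delta$, unless
this is indicated.

Let $\Lambda$ be the $1$-periodic function that is affine between consecutive points of
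$\frac18\Z$, equals $1$ on $\frac14+\Z$, and vanishes at the other points of $\frac18\Z$. Put
$\Lambda_k(y_1)=\Lambda(y_1-k/2)$. Then $\Lambda_k$ and $\Lambda_{k-1}$ have disjoint
supports, and $\int_0^1(\Lambda_k')^2=16$. Define
\[
s_k=q^{\gamma k},\qquad b_0=0,\qquad b_k=2^{-k}/100\quad(k\ge1),\qquad a_k=-q^\gamma b_{k+1},
\]
so that
\begin{equation}\label{balance}
s_ka_k+s_{k+1}b_{k+1}=0 .
\end{equation}
For $k\ge0$, \emph{cable $k$} is the graph, in the $(y_1,y_2)$-plane of $\R^d$, of
\[
h_k=2^{-k-2}+a_k\Lambda_k+b_k\Lambda_{k-1}.
\]
Its \emph{nodes} are its points with $y_1\in\frac18\Z$. The \emph{bars of level $k$} are the
segments of cable $k$ between consecutive nodes and, for $k\ge1$, the vertical segments that
join cables $k-1$ and $k$ over the kinks of $\Lambda_{k-1}$. Two bars with a common node meet
at an angle of at least $\pi/3$. Two bars without one are at distance at least $c2^{-k}$,
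where $k$ is the smaller of their levels.

Put $\rho_k=\delta q^k$. The \emph{tube} of a bar of level $k$ is its $\rho_k$-neighbourhood
in $\R^d$. Let $\cB$ be the union of all tubes and of their $\Z^d$-translates. Its volume per
cell is at most $C\delta^{d-1}$. Let $p=\beta$ on $\cB$ and $p=\alpha$ elsewhere.

\begin{lemma}\label{l:stiff}
For this medium, $\Aeff(\xi)\cdot\xi\ge c_2\delta^{d-1}|\xi_{11}|^\beta$, where $c_2>0$.
\end{lemma}

\begin{proof}
We construct a stress in equilibrium that is supported in $\cB$. For a vertical bar $e$ of
level $k+1$, let $P_e$ be its endpoint on cable $k$. Let $m_e$ be $s_ka_k$ times the jump of
$\Lambda_k'$ at that point, so that $|m_e|\le Cs_{k+1}$. Let $\mu_k$ be the matrix-valued
measure that equals $s_k(e_1+h_k'e_2)\otimes(e_1+h_k'e_2)\,dy_1$ on cable $k$, and
$m_e\,e_2\otimes e_2\,dy_2$ on each vertical bar $e$ of level $k$. The cable part has
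divergence $s_kh_k''e_2$. By \eqref{balance},
\[
\dv\mu_k=\Big(\sum_{e\text{ of level }k+1}m_e\delta_{P_e}
-\sum_{e\text{ of level }k}m_e\delta_{P_e}\Big)e_2 ,
\]
where the sums run over vertical bars and $\delta_P$ is the Dirac mass at $P$.

Let $\eta_\rho$ be a radial mollifier supported in $B_\rho$. By Newton's theorem,
$\eta_{\rho_k}-\eta_{\rho_{k+1}}=\Delta\psi_k$ with $\psi_k\in C_0^\infty(B_{\rho_k})$ and
$|\nabla\psi_k|\le C\rho_k^{1-d}$. The symmetric field
$\mathcal S_k=\nabla\psi_k\otimes e_2+e_2\otimes\nabla\psi_k-\partial_2\psi_k\,\Id$ has zero
mean and divergence $(\Delta\psi_k)e_2$. Put
\[
\sigma=\sum_{k\ge0}\Big(\eta_{\rho_k}*\mu_k-\sum_{e\text{ of level }k+1}m_e\,
\mathcal S_k(\cdot-P_e)\Big),
\]
and extend $\sigma$ periodically. The $k$th term is bounded by $Cs_k\rho_k^{1-d}$ and is
supported in $\cB$, on a set of volume at most $C\rho_k^{d-1}$ per cell. Since
$\gamma>(d-1)/\beta$,
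\[
\|\sigma\|_{L^{\beta'}}\le C\sum_ks_k\rho_k^{-(d-1)/\beta}\le C\delta^{-(d-1)/\beta}.
\]

The divergences telescope, so $\dv\sigma=0$. Hence $\sigma$ is orthogonal to $\cG$. Testing
with $y_le_i$, $l\ge2$, on the strip that contains one frame gives $\mE\sigma_{il}=0$. Also
$\mE\sigma_{11}=\sum s_k\ge1$. Thus
\[
|\xi_{11}|\le|\mE[\sigma\cdot F_\xi]|\le C\delta^{-(d-1)/\beta}\|F_\xi\|_{L^\beta(\cB)} .
\]
It remains to note that $\Aeff(\xi)\cdot\xi=\mE|F_\xi|^p$.
\end{proof}

Fix a nonzero $\chi\in C_0^\infty(G)$ and a large number $\nu$. Put
\[
w=\partial_3\psi\,e_1-\partial_1\psi\,e_3,\qquad\psi=\nu^{-2}\chi(x)\sin\nu x_1\sin\nu x_3 .
\]
Then $w\in\Csol(G)$. With $J=\partial_1w_1$, we have, uniformly for large $\nu$,
\begin{equation}\label{w}
Dw=J(e_1\otimes e_1-e_3\otimes e_3)+O(1/\nu),\qquad|J|\le C,\qquad\int_G|J|^\beta\ge c .
\end{equation}

\begin{lemma}\label{l:soft}
For small $\eps$ there are fields $w^\eps\in\Csol(G)$, supported within $O(\eps)$ of
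$\operatorname{supp}w$, such that $w^\eps\wto w$ in $W^{1,\alpha_1}(G)$ and
\[
\limsup_{\eps\to0}\int_{\eps\cB}|Dw^\eps|^\beta\le C\delta^{d-1}(\nu^{-\beta}+\delta).
\]
\end{lemma}

\begin{proof}
Choose $K=K(\eps)$ so large that $\eps^{-\alpha_1}q_1^K+\eps^{-\beta}q_2^K\to0$. We construct
a corrector on the frame translated by $(0,m)$, $m\in\Z^{d-1}$, in coordinates centred on that
frame. Put
\[
J_n=\eps^{-1}\big(w_1(\eps(n+1),\eps m)-w_1(\eps n,\eps m)\big),\qquad n\in\Z .
\]

\emph{Motion of the nodes.} Let $c_{-1}=c_K=0$, and define $c_k$ for $0\le k<K$ by
$16s_ka_kc_k=-(s_0+\dots+s_k)$. For $k\le K$ define continuous functions $U_k$, $W_k$ of
$y_1$, vanishing for large negative $y_1$, by
\[
W_k=J_n(c_k\Lambda_k+c_{k-1}\Lambda_{k-1}),\qquad U_k'=-J_n-h_k'W_k'\qquad\text{on }[n,n+1].
\]
Put $U_k=W_k=0$ for $k>K$. We have $U_k(n+1)-U_k(n)=-J_n(1+16a_kc_k+16b_kc_{k-1})$. By
\eqref{balance}, the bracket is zero for $k<K$ and equals $(s_0+\dots+s_K)/s_K$ for $k=K$.
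Hence
\[
U_k(n)=0\quad(k<K),\qquad U_K(n)=-\frac{s_0+\dots+s_K}{s_K}\,\frac{w_1(\eps n,\eps m)}\eps .
\]
In particular, all these functions vanish on the cells that lie away from
$\eps^{-1}\operatorname{supp}w$. Give each node $P$ of cable $k$ the velocity
$V_P=U_ke_1+W_ke_2$, evaluated at $P$.

Let $e=[P,P']$ be a bar over $[n,n+1]$ with an endpoint on one of the cables $0,\dots,K$. Then
\[
(V_{P'}-V_P)\cdot(P'-P)=-J_n(P'_1-P_1)^2 .
\]
For a cable segment this is the equation for $U_k$. For a vertical bar it holds because
$W_k=W_{k+1}$ at the kinks of $\Lambda_k$. So there is an affine field $R_e$ in the
$(y_1,y_2)$-plane with $R_e(P)=V_P$, $R_e(P')=V_{P'}$ and $DR_e=-J_ne_1\otimes e_1$. We extend
it independently of the other variables. For all remaining bars put $R_e=0$.

Since $|c_k|\le C2^k/s_k$, at level $k$ we have $|V_P|+|\nabla R_e|\le CM_k$. Here
$M_k=4^k/s_k$ for $k<K$, $M_k=\eps^{-1}4^k/s_k$ for $k=K,K+1$, and $M_k=0$ otherwise.

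\emph{Extension to the fluid.} For a node $P$ of cable $k$, let $\zeta_P$ be a standard
cut-off that equals $1$ on $B_{10\rho_k}(P)$ and is supported in $B_{20\rho_k}(P)$. For a bar
$e=[P,P']$ of level $k$, let $\chi_e$ be a standard cut-off that equals $1$ on its tube and is
supported in its $2\rho_k$-neighbourhood. Put
\[
\Phi=\sum_P\zeta_PV_P+\sum_{e=[P,P']}(1-\zeta_P-\zeta_{P'})\chi_eR_e,\qquad
\phi=\partial_3(y_3\Phi)-y_3(\partial_1\Phi_1+\partial_2\Phi_2)e_3 .
\]
The field $\phi$ is smooth and solenoidal. The part of $\Phi$ coming from level $k$ has $i$th
derivatives bounded by $CM_k\rho_k^{-i}$. It is supported where $|y_3|\le20\rho_k$, on a volume
at most $C\rho_k^{d-1}$ per cell. By \eqref{q}, on each cell
\[
\int(|\phi|^{\alpha_1}+|\nabla\phi|^{\alpha_1})\le C\sum_kM_k^{\alpha_1}\rho_k^{d-1-\alpha_1}
\le C(\delta).
\]

For small $\delta$, the separation of the bars implies that on the tube of $e=[P,P']$
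\[
\Phi=R_e+\zeta_P(V_P-R_e)+\zeta_{P'}(V_{P'}-R_e).
\]
As $V_P-R_e$ vanishes at $P$, we have $|\nabla\phi|\le CM_k$ on the tubes of level $k$. Away
from the supports of the $\zeta_P$, we have $D\phi=-J_n(e_1\otimes e_1-e_3\otimes e_3)$ on the
tubes of level $k\le K$, and $|D\phi|\le C$ on the other tubes.

\emph{The estimate.} Let $w^\eps(x)=w(x)+\eps\phi(x/\eps)$, where $\phi$ now denotes the sum of
the correctors over all $m$. Then $w^\eps\in\Csol(G)$ and $w^\eps\wto w$ in $W^{1,\alpha_1}$. By
\eqref{w}, $|Dw^\eps|\le C/\nu+C\eps\nu$ on the tubes of level $k\le K$ away from the nodes.
These parts contribute at most $C\delta^{d-1}\nu^{-\beta}+o(1)$. The other tubes, away from the
nodes, contribute $o(1)$ because their volume tends to zero. By \eqref{q} and the choice of $K$,
the parts near the nodes contribute at most
$C\sum_k(1+M_k^\beta)\rho_k^d\le C\delta^d+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
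Let $u_0=\lambda w$ and $\eta^\eps=\lambda w^\eps(\cdot+\eps\omega)$, where $\omega\in[0,1)^d$.
By Lemma \ref{l:soft} and \eqref{w},
\begin{align*}
\mathcal E&:=\limsup_{\eps\to0}\int_G|D\eta^\eps|^{p_\eps}
\le C(\delta)\lambda^\alpha+C\lambda^\beta\delta^{d-1}(\nu^{-\beta}+\delta),\\
\mathcal E_0&:=c_2\delta^{d-1}\int_G|(Du_0)_{11}|^\beta\ge c\lambda^\beta\delta^{d-1}.
\end{align*}
Choose $\nu$ large, $\delta$ small, and then $\lambda$ large, so that
$\beta\mathcal E<\mathcal E_0$.

Let $u$ be the limit of a sequence of weak solutions $u^\eps$, as in Lemma \ref{l:comp}. Since
$u$ is weakly continuous and $\|u(t)\|_{L^2}\le\|u_0\|_{L^2}$, we have $u(t)\to u_0$ in $L^2$ as
$t\to0$. Put $Y(t)=\int_G(u_0-u(t))\cdot u_0$. For every $v\in L^2$,
\begin{equation}\label{convex}
\tfrac12\|u_0\|_{L^2}^2-\tfrac12\|v\|_{L^2}^2\le\int_G(u_0-v)\cdot u_0 .
\end{equation}
So (ii) gives $\limsup\int_0^t\int_G|Du^\eps|^{p_\eps}\le Y(t)$ for almost all $t$.

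Test (i) with $\eta^\eps$. By Young's inequality,
\[
\int_G(u_0-u^\eps(t))\cdot\eta^\eps\le\frac1{\beta'}\int_0^t\!\!\int_G|Du^\eps|^{p_\eps}
+t\int_G|D\eta^\eps|^{p_\eps}-\int_0^t\!\!\int_G(u^\eps\otimes u^\eps)\cdot D\eta^\eps .
\]
The left side tends to $Y(t)$, since $\eta^\eps\to u_0$ in $L^2$. To treat the last term, use the
Gagliardo--Nirenberg inequality
\[
\|v\|_{L^{2\alpha'}}\le C\|v\|_{L^2}^{1-\vartheta}\|\nabla v\|_{L^\alpha}^\vartheta,\qquad
\vartheta=\frac d{\alpha(d+2)-2d}.
\]
The condition $\alpha\ge\alpha_0(d)$ says exactly that $\vartheta\le1$ and $2\vartheta\le\alpha$.
Hence $\int_0^tu^\eps\otimes u^\eps\,ds$ is bounded in $L^{\alpha'}(G)$. It converges in $L^1(G)$,
and therefore in $L^{\alpha_1'}(G)$. As $D\eta^\eps\wto Du_0$ in $L^{\alpha_1}$, the last integral
tends to $\int_0^t\int_G(u\otimes u)\cdot Du_0$. This is $o(t)$ as $t\to0$, because
$\int_G(u_0\otimes u_0)\cdot Du_0=0$. We conclude that
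\[
Y(t)\le\beta\,\mathcal E\,t+o(t)\qquad\text{for almost all small }t .
\]

Suppose that $u$ is a weak solution of \eqref{eff}. Its energy inequality, \eqref{convex} and Lemma
\ref{l:stiff} give
\[
Y(t)\ge c_2\delta^{d-1}\int_0^t\!\!\int_G|(Du)_{11}|^\beta\ge\mathcal E_0\,t-o(t).
\]
The last step uses lower semicontinuity and the convergence $u(t)\to u_0$. This contradicts
$\beta\mathcal E<\mathcal E_0$.
\end{proof}

\end{document}
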